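\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\Rk}{\mathsf{R}}
\newcommand{\Dk}{\mathsf{D}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\ee}{\mathbf{e}}

\title{Cutting an annotated graph:\\ a dichotomy for Multiway Cut and Potts labelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of edge-weighted \textsc{Multiway Cut} on every red-minor-closed class of annotated graphs, where the red vertices are the terminals and their number is unrestricted. The problem is solvable in polynomial time if the class excludes a red grid and a grid with two red apices and a red corner. Otherwise it is \textsf{NP}-hard. This answers a question of Gorsky, Protopapas, and Wiederrecht for the first problem on their list.

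Our algorithm solves a much more general problem. It minimises any labelling cost that is arbitrary on and between the red vertices and of ferromagnetic Potts type elsewhere, with any number of labels. As a consequence, the same dichotomy holds for \textsc{Uniform Metric Labelling}, \textsc{Multicut}, and \textsc{Correlation Clustering}.
\end{abstract}

\section{Introduction}

Many hard problems ask to connect or to separate a set of terminals in a graph. Their difficulty depends as much on the position of the terminals as on the graph. \textsc{Multiway Cut}, which asks for a set of edges of minimum weight that separates all terminals from each other, shows this clearly. With two terminals it is the minimum cut problem. With three terminals it is \textsf{NP}-hard, and it is also \textsf{NP}-hard on planar graphs \cite{DJPSY}. Yet it is solvable in polynomial time on planar graphs whose terminals lie on a bounded number of faces \cite{PvL}.

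Annotated graphs provide a common language for such statements. An \emph{annotated graph} is a pair $(G,R)$ with $R\subseteq V(G)$, and the vertices of $R$ are called \emph{red}. We call $(H,R_H)$ a \emph{red minor} of $(G,R)$ if $H$ has a minor-model in $G$ in which the branch set of each vertex of $R_H$ meets $R$. The \emph{red grid} $\Rk_k$ is the $(k\times k)$-grid with all vertices red. The \emph{bidimensionality} of $(G,R)$ is the largest $k$ for which $\Rk_k$ is a red minor of $(G,R)$.

Protopapas, Thilikos, and Wiederrecht \cite{PTW} described the structure of annotated graphs of bounded bidimensionality, and Gorsky, Protopapas, and Wiederrecht \cite{GPW} obtained polynomial bounds for this description. The latter authors single out the following as a leading question of the area \cite[Question 1.3]{GPW}. If an \textsf{NP}-hard problem is tractable on planar graphs with the red vertices on few faces, on which red-minor-closed classes is it tractable? The first problem they name is \textsc{Multiway Cut}.

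\medskip\noindent\textbf{Our main contribution.}
We answer this question completely for edge-weighted \textsc{Multiway Cut} and for three related partitioning problems. There are exactly two obstructions to tractability, and a single algorithm covers all tractable cases.

\subsection{Our result}

Let $H_k$ be obtained from the $(k\times k)$-grid by adding two adjacent vertices, the \emph{apices}, each adjacent to the whole grid. Let $\Dk_k$ be $H_k$ with exactly three red vertices: the two apices and one corner of the grid. All numbers in our inputs are rational and written in binary.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a red-minor-closed class of annotated graphs. Consider edge-weighted \textsc{Multiway Cut} on the members $(G,R)$ of $\mathcal C$, with terminal set $R$.
\begin{enumerate}
\item If, for some $k$, neither $\Rk_k$ nor $\Dk_k$ belongs to $\mathcal C$, then the problem is solvable in polynomial time.
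\item Otherwise it is \textsf{NP}-hard.
\end{enumerate}
\end{theorem}

The first part follows from an algorithm for a more general problem. An instance of \textsc{Potts Labelling} consists of an annotated graph $(G,R)$, an explicitly listed set $L$ of \emph{labels}, a cost function $c_v\colon L\to\mathbb Q$ for each red vertex $v$, and a cost function $c_{uv}\colon L\times L\to\mathbb Q$ for each edge $uv$. There is one restriction. Every edge with a non-red end must be a \emph{Potts edge}: it has a weight $w(uv)\geq0$, and it costs $w(uv)$ if its ends have different labels and $0$ otherwise. The task is to find a labelling $f\colon V(G)\to L$ that minimises
\[
\sum_{v\in R}c_v(f(v))+\sum_{uv\in E(G)}c_{uv}(f(u),f(v)).
\]

\begin{theorem}\label{thm:algo}
For every $k$ there is a polynomial-time algorithm for \textsc{Potts Labelling} on annotated graphs that have neither $\Rk_k$ nor $\Dk_k$ as a red minor.
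\end{theorem}

\subsection{Related work, consequences, and applications}

\paragraph{Three more dichotomies.}
Each of the following problems has a natural annotation.
\begin{itemize}
\item In \textsc{Uniform Metric Labelling} \cite{KT}, known in computer vision as Potts energy minimisation \cite{BVZ}, all edges are Potts edges. The vertices with assignment costs must be red.
\item In \textsc{Multicut}, some edges of $G$ are demands and the others are weighted supply edges. One deletes supply edges of minimum weight so that no path of supply edges joins the ends of a demand. The ends of the demands must be red.
\item In \textsc{Correlation Clustering}, edge weights may have either sign. One partitions $V(G)$ so as to minimise the total weight between the parts. The ends of the negative edges must be red.
\end{itemize}

\begin{corollary}\label{cor:three}
The dichotomy of Theorem~\ref{thm:main} also holds for \textsc{Uniform Metric Labelling}, \textsc{Multicut}, and \textsc{Correlation Clustering}.
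\end{corollary}

\paragraph{Earlier algorithms.}
Dahlhaus, Johnson, Papadimitriou, Seymour, and Yannakakis \cite{DJPSY} solved planar \textsc{Multiway Cut} for a fixed number of terminals, and Klein and Marx \cite{KM} improved the running time. Colin de Verdi\`ere \cite{CdV} extended this to \textsc{Multicut} and to bounded genus. Chen and Wu \cite{CW} allowed arbitrarily many terminals on one face of a planar graph, and Pandey and van Leeuwen \cite{PvL} allowed a bounded number of faces. Gottlob and Lee \cite{GL} solved \textsc{Multicut} when the supply and demand edges together have bounded treewidth. Theorem~\ref{thm:algo} gives polynomial time in all these cases, although with worse exponents. The exponent has to grow with $k$ unless $\mathsf{FPT}=\mathsf{W}[1]$, by a result of Marx \cite{Marx}.

\paragraph{Earlier dichotomies.}
The closest result in form is due to Bentert, Cavallaro, and Wiederrecht \cite{BCW}. They show that bounded bidimensionality is the exact criterion for the tractability of \textsc{Terminal Cyclability} on red-minor-closed classes. For cut problems this criterion cannot suffice, because three terminals already cause hardness. Our algorithm has to optimise inside large parts of the graph that contain no red vertex, and $\Dk_k$ marks the point at which this becomes hard.

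\paragraph{The role of the weights.}
Our reduction for the graphs $\Dk_k$ uses exponentially large weights. The algorithm applies to unit weights as well, but we do not obtain a dichotomy in that setting.

\begin{question}
Is unweighted \textsc{Multiway Cut} \textsf{NP}-hard on the red minors of the graphs $\Dk_k$?
\end{question}

\subsection{Overview of our proof}

\paragraph{Step 1: Hardness.}
In $\Dk_k$, two terminals are available everywhere, while the third has to act through a planar graph. In Section~\ref{sec:hard} we build a gadget that carries the third label across a wire whose state is one of the other two labels.

\paragraph{Step 2: From red minors to an ordinary minor.}
After a simple reduction, we join a new triangle to all red vertices. In Section~\ref{sec:structure} we show that the resulting graph excludes some $H_n$ as a minor. A theorem of Dvo\v{r}\'ak and Thomas \cite{DT} then decomposes it into almost embedded parts, each with at most one apex attached outside the vortices. The triangle forces the red vertices to stay next to the vortices.

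\paragraph{Step 3: A local algorithm.}
Section~\ref{sec:local} solves the problem on one such part. We first use a flow to move the costs caused by the exceptional apex onto the other edges. This combines the isolation lemma of \cite{DJPSY} with the idea of expressing an enclosed weight as a sum along its boundary, as in \cite{PP}.

We then describe a labelling as a multiset of local labellings, called \emph{tiles}, subject to linear equations. As in homological algorithms for minimum cuts \cite{CEN}, the main equations say that the label differences come from a potential. Tiles may overlap, but we prove that overlapping never lowers the optimum.

Finally, we show that the tiles of an optimal labelling can be added up so that every partial sum has boundedly many nonzero entries. Such a sum can be found by dynamic programming. This step is in the tradition of the send-and-split method \cite{EMV}, of algorithms that exploit the treewidth of an unknown solution \cite{FM}, and of integer programming over partial sums \cite{JR}.

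\paragraph{Step 4: Local to global.}
Section~\ref{sec:global} applies the local algorithm along the decomposition and derives the dichotomies.

\section{Preliminaries}

\subsection{Basics}

We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise, and we put $x^+=\max(x,0)$. For a vertex set $S$, the set of edges with exactly one end in $S$ is $\delta(S)$. The \emph{neighbours} of $S$ are the vertices outside $S$ that are adjacent to a vertex of $S$. Weights of sets are sums. The unit vector of $\mathbb Z^L$ belonging to a label $a$ is $\ee_a$.

\subsection{Tools from graph minor structure theory}

A \emph{vortex} is a graph with distinct \emph{boundary vertices} $v_1,\dots,v_\ell$, where $\ell\geq1$, and a path-decomposition $B_1,\dots,B_\ell$ with $v_j\in B_j$ for all $j$. Its \emph{depth} is $\max_j|B_j|$. An \emph{almost embedding} of a graph in a surface $\Sigma$ writes it as $G_0\cup G_1\cup\dots\cup G_m$ such that
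\begin{itemize}
\item $G_1,\dots,G_m$ are disjoint vortices, each meeting $G_0$ exactly in its boundary vertices, and
\item $G_0$ is drawn in $\Sigma$, and there are disjoint closed disks $\Delta_1,\dots,\Delta_m$ such that $\Delta_i$ meets the drawing exactly in the boundary vertices of $G_i$, which lie on its boundary in order.
\end{itemize}

The following is the case of two apices of \cite[Theorem 12]{DT}, together with the algorithmic remark that follows it there.

\begin{proposition}[Dvo\v{r}\'ak and Thomas \cite{DT}]\label{prop:DT}
Let $H$ be a graph that can be made planar by deleting two vertices. There is a constant $c$ such that, for every $H$-minor-free graph $G$, one can compute in polynomial time a tree-decomposition $(T,\beta)$ and, for each node $t$,
\begin{itemize}
\item a graph $K_t\supseteq G[\beta(t)]$ on $\beta(t)$ in which $\beta(s)\cap\beta(t)$ is a clique for each $st\in E(T)$,
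\item a set $A_t\subseteq\beta(t)$ of size at most $c$, and
\item an almost embedding of $K_t-A_t$ in a surface of Euler genus at most $c$, with at most $c$ vortices of depth at most $c$.
\end{itemize}
Moreover, every triangle of the embedded part bounds a face that is an open disk. At most one vertex of $A_t$, called \emph{major}, has a neighbour in $K_t$ that lies neither in $A_t$ nor in a vortex.
\end{proposition}

\begin{proposition}[Eppstein \cite{Epp}]\label{prop:diam}
The treewidth of a connected graph is bounded by a function of its Euler genus and its diameter.
\end{proposition}

\begin{proposition}[{\cite[Lemma 10]{DT}}]\label{prop:vortex}
Let $G_1,\dots,G_m$ be disjoint vortices of depth at most $d$. Suppose that each meets a graph $G_0$ exactly in its boundary vertices, and that these form, in order, a path of $G_0$. Then $G_0\cup\dots\cup G_m$ has treewidth less than $d(\mathsf{tw}(G_0)+1)$.
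\end{proposition}

\subsection{Sparse sums}

A vector in $\mathbb Z^d$ is \emph{$(s,M)$-sparse} if it has at most $s$ nonzero entries, each of absolute value at most $M$. A multiset of vectors is \emph{$(s,M)$-sparse} if its members can be placed at the leaves of a rooted binary tree so that the sum below every node is $(s,M)$-sparse.

\begin{lemma}\label{lem:dp}
Fix $s$. Suppose we are given a list of vectors in $\mathbb Z^d$ with rational prices, a target vector, and integers $M,N$ in unary. In polynomial time we can find a cheapest $(s,M)$-sparse multiset of at most $N$ listed vectors that sums to the target, if one exists.
\end{lemma}

\begin{proof}
There are at most $(2dM+1)^s$ sparse vectors. For a sparse vector $x$ and $j\leq N$, let $P(j,x)$ be the least price of a sparse multiset with $j$ members and sum $x$. The values $P(1,x)$ are read from the list. For $j>1$, the value $P(j,x)$ is the minimum of $P(i,y)+P(j-i,x-y)$ over all $1\leq i<j$ and all $y$ such that $y$ and $x-y$ are sparse.
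\end{proof}

\section{A hardness theorem for two apices}\label{sec:hard}

With terminals $t_1,t_2,t_3$, \textsc{Multiway Cut} asks for a labelling $f$ by $1,2,3$ with $f(t_i)=i$ that minimises the weight of the \emph{cut} edges, that is, those whose ends have different labels.

An \emph{inverter} with input $s$, output $s'$, and \emph{supply} $u$ has two new \emph{inner} vertices $p,q$ and the following edges:
\[
sp,\ pq,\ qs'\ \text{ of weight }2;\qquad
up,\ uq,\ t_1p,\ t_2q\ \text{ of weight }5;\qquad
t_2s,\ t_1s'\ \text{ of weight }1.
\]
It plays the role of the non-submodular gadget of \cite{DJPSY}.

\begin{lemma}\label{lem:inverter}
Suppose that $f(u)=3$ and $f(s),f(s')\in\{1,2\}$. Then the inverter costs at least $14$. Equality holds exactly when $(s,p,q,s')$ is labelled $(1,1,2,2)$ or $(2,3,3,1)$.
\end{lemma}

\begin{proof}
The edges of weight $5$ cost $10$ if $f(p)\in\{1,3\}$ and $f(q)\in\{2,3\}$, and at least $15$ otherwise. Assume the former. If $f(p)=f(q)=3$, the edges of weight $2$ cost $4$, and those of weight $1$ cost nothing exactly when $f(s)=2$ and $f(s')=1$. In the other cases $pq$ costs $2$. The edges $sp$ and $t_2s$ together cost at least $1$, with equality exactly when $f(s)=f(p)=1$. Likewise $qs'$ and $t_1s'$ cost at least $1$, with equality exactly when $f(q)=f(s')=2$.
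\end{proof}

We call the two states of cost $14$ \emph{cheap}.

\begin{theorem}\label{thm:hard}
Edge-weighted \textsc{Multiway Cut} is \textsf{NP}-hard on instances with three pairwise non-adjacent terminals $t_1,t_2,t_3$ such that $G-t_1-t_2$ is planar.
\end{theorem}

\begin{proof}
We reduce from \textsc{Independent Set} on a connected plane graph $P$ \cite{GJS}. Put a vertex $u_\Phi$ into each face $\Phi$, and let $t_3$ be the vertex of the outer face. Fix a spanning tree of the dual graph, rooted at the outer face.

Replace each edge $xy$ by three inverters in series, the first having input $x$, followed by a \emph{closing edge} from the last output to $y$. All three inverters have supply $u_\Phi$ for one face $\Phi$ incident with $xy$. If $xy$ is dual to a tree edge, let $\Phi$ be the parent face. In this case, also join the vertex of the child face to the four inner vertices of the first two inverters, by \emph{feeding edges} of weight $1$. Without $t_1$ and $t_2$, this graph is planar. The vertices of $P$ and the outputs of the inverters are called \emph{signals}.

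We arrange the edges in stages, adding some more edges at $t_1$ and $t_2$.
\begin{itemize}
\item The first stage joins every signal to both $t_1$ and $t_2$ with weight $1$.
\item Next come two stages for each face $\Phi$, with parents before children. One consists of the four feeding edges that join $u_\Phi$ to inverters of its parent, and is empty for the outer face. The next consists of all inverters with supply $u_\Phi$.
\item The last stage consists of the closing edges, with weight $1$, and, for each $x\in V(P)$, an edge $xt_1$ of weight $1$ and an edge $xt_2$ of weight $\deg_P(x)$.
\end{itemize}
Let $M$ be one more than the sum of these weights, and let $N$ be the number of stages. Multiply the weights of stage $j$ by $M^{N-j}$, and merge parallel edges by adding their weights. The numbers have polynomially many bits. An optimal labelling now minimises the costs of the stages lexicographically.

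Call a labelling \emph{regular} if all signals have label $1$ or $2$, all face vertices have label $3$, and all inverters are cheap. Every map $V(P)\to\{1,2\}$ extends to a regular labelling.

We claim that the regular labellings are exactly the lexicographic minimisers of all stages before the last. The first stage is minimised exactly when all signals have label $1$ or $2$. Once $u_\Phi$ has label $3$, its inverters attain their minimum exactly when all are cheap, by Lemma~\ref{lem:inverter}. Two consecutive cheap inverters are in different states, so their four inner vertices have the labels $1,2,3,3$ in some order. The feeding edges of a child of $\Phi$ therefore cost $2$ if its vertex has label $3$, and they cost $3$ otherwise. The claim follows by induction over the stages.

In a regular labelling, the closing edge of $xy$ is cut exactly when $f(x)=f(y)$. Let $I$ be the set of vertices of $P$ with label $1$. Since
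\[
[f(x)=f(y)]+[x\in I]+[y\in I]=1+2[x,y\in I],
\]
the last stage costs $|E(P)|+|V(P)|-|I|+2|E(P[I])|$. This is minimised exactly by the maximum independent sets of $P$.
\end{proof}

\section{From red minors to an excluded minor}\label{sec:structure}

An annotated graph $(G,R)$ is \emph{reduced} if every nonempty set of non-red vertices has at least three neighbours. Let $G^+$ be obtained from $G$ by adding a triangle on new vertices $Z=\{z_1,z_2,z_3\}$ and joining each $z_i$ to all of $R$.

\begin{theorem}\label{thm:structure}
For every $k$ there is an $n$ with the following property. If $(G,R)$ is reduced, $|R|\geq3$, and neither $\Rk_k$ nor $\Dk_k$ is a red minor of $(G,R)$, then $G^+$ has no $H_n$-minor.
\end{theorem}

\subsection{Coloured grids and rooted models}

The first lemma is a version of the usual homogenisation argument for grids; compare \cite[Section 3]{GPW}.

\begin{lemma}\label{lem:colour}
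Let $k\geq2$ and $\gamma(k)=k^{k^2+1}$. Colour the vertices of the grid of order $\gamma(k)$ with any number of colours. Then it contains a model of the $(k\times k)$-grid such that either one colour occurs in all branch sets, or one can choose pairwise distinct colours, one from each branch set.
\end{lemma}

\begin{proof}
A grid of order $k^q$ with at most $q$ colours has the first outcome. Indeed, split it into $k\times k$ equal blocks and fix a colour that is used. Either this colour occurs in every block, or we apply induction to a block that misses it.

Now split the given grid into $k\times k$ equal blocks. If some block has at most $k^2$ colours, we are done by the above. Otherwise we choose distinct colours greedily.
\end{proof}

\begin{observation}\label{obs:D}
Suppose that an annotated graph consists of a grid of order $2k$ with a red vertex, and two further red vertices adjacent to the whole grid. Then it has $\Dk_k$ as a red minor.
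\end{observation}

To see this, take a subgrid of order $k$ with the red grid vertex as a corner. Contracting an unused grid vertex into one apex makes the apices adjacent.

The next lemma is in the spirit of the rooting lemma for clique minors in \cite{RS13}. For a graph $J$ with a triangle on $Z$, let $\langle J,Z\rangle$ be the annotated graph obtained by deleting the three edges of this triangle and colouring exactly $Z$ red.

\begin{lemma}\label{lem:root}
Let $J$ be a $3$-connected graph with a triangle on $Z$, and let $H$ be a $4$-connected minor of $J$. Then there is a $3$-connected graph $J'$ with a triangle on $Z'$ such that $\langle J',Z'\rangle$ is a red minor of $\langle J,Z\rangle$, and $J'$ has a model of $H$ in which every branch set is a single vertex or a subset of $Z'$.
\end{lemma}

\begin{proof}
Choose $(J',Z')$ with as few vertices as possible such that $J'$ is $3$-connected, has a triangle on $Z'$, has an $H$-minor, and $\langle J',Z'\rangle$ is a red minor of $\langle J,Z\rangle$. Fix a model of $H$. Suppose that some branch set contains an edge $e$ with at most one end in $Z'$.

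By minimality, $J'/e$ is not $3$-connected. Hence $J'$ has a separation $(P,Q)$ such that $S=P\cap Q$ has size three and contains both ends of $e$, while $P\setminus Q$ and $Q\setminus P$ are nonempty. We may assume $Z'\subseteq P$. Let $J_P$ and $J_Q$ be obtained from $J'[P]$ and $J'[Q]$ by completing $S$ to a triangle. Both are $3$-connected and smaller than $J'$. As $H$ is $4$-connected, $P\setminus Q$ and $Q\setminus P$ cannot both contain a whole branch set.

If $P\setminus Q$ contains none, restricting the branch sets to $Q$ gives a model of $H$ in $J_Q$. Three disjoint $Z'$-$S$-paths show that $\langle J_Q,S\rangle$ is a red minor of $\langle J',Z'\rangle$.

If $Q\setminus P$ contains none, then $J_P$ has an $H$-minor. Each component of $J'[Q\setminus P]$ is adjacent to all of $S$. Contract one into the vertex of $S$ that is not an end of $e$. This shows that $\langle J_P,Z'\rangle$ is a red minor of $\langle J',Z'\rangle$.

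Both cases contradict minimality. So every edge inside a branch set has both ends in $Z'$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:rootD}
Let $n=4\gamma(2\ell)$. If a $3$-connected graph $J$ with a triangle on $Z$ has an $H_n$-minor, then $\Dk_\ell$ is a red minor of $\langle J,Z\rangle$.
\end{lemma}

\begin{proof}
The graph $H_n$ is $4$-connected. By Lemma~\ref{lem:root}, we may assume that each of its branch sets is a single vertex or a subset of $Z$. One quarter of the grid avoids $Z$, and so forms a subgraph $Q$ of $J-Z$. Let $Y_1,Y_2$ be the branch sets of the apices, and put $Y=(Y_1\cup Y_2)\setminus Z$. Each vertex of $Y$ is a whole branch set, and is adjacent to all of $Q$.

By Menger's Theorem there are three disjoint paths from $Z$ to $V(Q)\cup Y$ that meet these two sets only in their ends. Choose a quarter of $Q$ that avoids the paths. Colour each of its vertices by a pair in $Y_1\times Y_2$ of its neighbours. There are at most three colours. So Lemma~\ref{lem:colour} gives a model $\mathcal M$ of the grid of order $2\ell$ whose branch sets are all adjacent to the same two vertices $y_1\in Y_1$ and $y_2\in Y_2$. Note that $Y\subseteq\{y_1,y_2\}$.

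If $y_i\in Z$, then $y_i$ is red, and we discard the path that starts there. This leaves $|Y|+1$ paths. Give each $y_i\in Y$ one of them: the one that ends at $y_i$ if there is one, and otherwise one that ends in $Q$. In both cases, $y_i$ and its path form a connected set with a red vertex. One path is left, and it ends in $Q$.

Delete from $Q$ the ends of the paths that were given away. The rest of $Q$ is connected, unless we deleted both neighbours of a corner. In that case all three paths end in $Q$, and we give away a different pair instead. Now extend $\mathcal M$ within the rest of $Q$ until a branch set contains the end of the last path, and add this path to the branch set. We have used no edge of the triangle, so Observation~\ref{obs:D} completes the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:structure}}

\begin{proof}
The graph $G^+$ is $3$-connected. Indeed, after deleting at most two vertices, the remaining vertices of $R\cup Z$ lie in one component. Any other component would be a set of non-red vertices with at most two neighbours.

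Put $\ell=\gamma(\gamma(2k))+1$ and $n=4\gamma(2\ell)$, and suppose that $G^+$ has an $H_n$-minor. Lemma~\ref{lem:rootD} gives a model of $\Dk_\ell$ in $\langle G^+,Z\rangle$. Say the apices have branch sets $X_1\ni z_1$ and $X_2\ni z_2$, and the red corner has branch set $X_3\ni z_3$. Each component of $X_i-z_i$ contains a vertex of $R$. Moreover, every other branch set of the grid that is adjacent to $X_i$ contains a vertex of $R$ or is adjacent to a component of $X_i-z_i$.

Take a subgrid $Q$ of order $\ell-1$ that avoids the red corner and contains a neighbour of it. Adding a component of $X_3-z_3$ if necessary, we may assume that some branch set of $Q$ meets $R$.

Colour each vertex of $Q$ by a component of $X_1-z_1$ adjacent to its branch set. If there is none, the branch set meets $R$, and we give the vertex a private colour. Apply Lemma~\ref{lem:colour} to obtain a grid model of order $\gamma(2k)$. In the second outcome, each branch set meets $R$ or can absorb a component of its own, so $\Rk_k$ is a red minor of $(G,R)$. Hence the first outcome holds, and one component of $X_1-z_1$ is adjacent to all branch sets. Extend the model to cover $Q$, so that one of its branch sets meets $R$.

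Repeat this argument on the new grid with $X_2$ in place of $X_1$. We obtain in $G$ a grid model of order $2k$ that meets $R$, together with two further connected sets that meet $R$ and are adjacent to all its branch sets. By Observation~\ref{obs:D}, $\Dk_k$ is a red minor of $(G,R)$, a contradiction.
\end{proof}

\section{A local algorithm for Potts labelling}\label{sec:local}

Throughout this section we fix an instance of \textsc{Potts Labelling} that satisfies the assumptions of Theorem~\ref{thm:structure}. The word \emph{bounded} means bounded by a function of $k$. We extend the instance to $G^+$: the vertices of $Z$ are not red, and the new edges have weight $0$.

Apply Proposition~\ref{prop:DT} to $G^+$, and root $T$ at a node whose bag contains $Z$. For a node $t$, let $X_t$ be the intersection of its bag with that of its parent. At the root let $X_t=Z$. Let $V_t$ consist of the vertices outside $X_t$ that occur in a bag at or below $t$. Each $K_t$ has bounded degeneracy, so the clique $X_t$ has bounded size. Since $Z$ lies in the root bag and is adjacent to all of $R$,
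\begin{equation}\label{eq:twins}
V_t\cap R\neq\emptyset\quad\text{implies}\quad Z\subseteq X_t.
\end{equation}

For $\chi\colon X_t\to L$, the \emph{subproblem} $(t,\chi)$ asks for an extension of $\chi$ to $X_t\cup V_t$ of least cost. Here we count the red vertices of $V_t$ and the edges with an end in $V_t$.

\begin{theorem}\label{thm:local}
Given optimal labellings for all subproblems at the children of $t$, we can solve any subproblem $(t,\chi)$ in polynomial time.
\end{theorem}

\subsection{Anchored and free cliques}

Write $K=K_t$, $A=A_t$, and $X=X_t$. Let $G_0,\dots,G_m$ be the almost embedding of $K-A$, in a surface of Euler genus $g$. We try all labellings of $A$ that agree with $\chi$, so from now on the labels on $A\cup X$ are fixed. If $K-A$ is empty, we are done.

Let $\alpha$ be the major vertex, and let $o$ be its label. If there is no major vertex, we add an isolated vertex $\alpha$ with an arbitrary label to $A$. Each vertex of $X\setminus A$ that is in no vortex is made into a new vortex with a single vertex. In the same way we ensure that $m\geq1$. Let $W$ be the set of all vertices in vortices, and let $U$ consist of $W$ and its neighbours in $K-A$.

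We distribute the costs of the subproblem over the cliques of $K-A$. The costs counted at a child $s$ go to the clique $X_s\setminus A$. Each remaining edge $uv$ goes to $\{u,v\}\setminus A$, and each remaining red vertex $v$ goes to $\{v\}\setminus A$. The costs that go to the empty set can be optimised separately, and we ignore them. From now on a \emph{clique} is a nonempty clique of $K-A$.

For a clique $C$, let $J_C$ be the graph formed by $C$, the sets $V_s$ of its children, and all edges assigned to it. For $\lambda\colon C\to L$, the solutions at the children give an optimal extension $f_{C,\lambda}$ to $J_C$. Let $\kappa(C,\lambda)$ be its cost.

A clique is \emph{anchored} if it is contained in $U$, and \emph{free} otherwise. Let $F$ be the union of $\alpha$ and the graphs $J_C$ over all free cliques $C$. Put $I=V(F)\setminus(U\cup\{\alpha\})$.

\begin{lemma}\label{lem:free}
Every free clique is a vertex, an edge, or a triangle of $G_0-W$. The set $I$ avoids $A\cup X\cup R$, and every edge of $F$ has an end in $I$. In particular, the only costs assigned to free cliques are those of Potts edges.
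\end{lemma}

\begin{proof}
A free clique has a vertex outside $U$, so it avoids $W$ and is a clique of $G_0$. If $G_0$ contains $K_4$, then the four triangular faces fill the surface. In that case $G_0=K_4$, and $V(G_0)\subseteq U$ because $m\geq1$. This proves the first statement.

Any vertex of $A$ in $F$ is $\alpha$ or has a neighbour in $K-A$ outside $W$, so it is $\alpha$. Also $X\subseteq A\cup W$. Suppose that $V_t$ meets $R$. By \eqref{eq:twins}, some $z\in Z\setminus\{\alpha\}$ lies in $X$. It is in $W$ or is a non-major vertex of $A$, so $z$ and its neighbours in $K$ lie in $A\cup U$. These neighbours include all red vertices of $V(K)\setminus X$. If $V_s$ meets $R$ for a child $s$, then $z\in X_s$ by \eqref{eq:twins}, and hence $X_s\setminus A\subseteq U$. Thus $I$ avoids $R$.

Finally, an edge of $F$ has an end in $V_s$ for a child $s$, or has an end in $V(K)\setminus(A\cup U)$. This end lies in $I$.
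\end{proof}

\subsection{Removing the major vertex}

Let $\cost_F(f)$ be the cost of a labelling $f$ of $F$ with $f(\alpha)=o$. For $S\subseteq I$, let $f^S$ arise from $f$ by giving label $o$ to all of $S$.

\begin{lemma}\label{lem:flow}
In polynomial time we can find a set $S\subseteq I$, edge weights $w'\geq0$ and vertex weights $b\geq0$ on $F-\alpha$, and numbers $\varphi(u,v)=-\varphi(v,u)$ for the edges $uv$ of $F-\alpha$, such that the following hold.
\begin{enumerate}
\item Every labelling $f$ of $F$ with $f(\alpha)=o$ satisfies
\[
\sum_{uv}w'(uv)[f(u)\neq f(v)]+\sum_v b(v)[f(v)\neq o]\;=\;\cost_F(f^S)\;\leq\;\cost_F(f).
\]
\item We have $|\varphi(u,v)|\leq w'(uv)$ for all edges, and $\out(v):=\sum_u\varphi(v,u)$ equals $b(v)$ for all $v\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a minimum cut computation in $F$, choose $S\subseteq I$ so that $S'=S\cup\{\alpha\}$ minimises $w(\delta(S'))$. Let $w'$ be $0$ on the edges with an end in $S$ and equal to $w$ elsewhere. Let $b(v)$ be $0$ for $v\in S$, and otherwise the weight of the edges between $v$ and $S'$. The equality in (1) is immediate.

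For the inequality, put $O=f^{-1}(o)$. Every edge $uv$ of $F$ satisfies
\[
[f^S(u)\neq f^S(v)]+[uv\in\delta(S'\cap O)]\leq[f(u)\neq f(v)]+[uv\in\delta(S')].
\]
This is clear if both ends or neither end lies in $S'$. Suppose that only $u$ does. If $u\in O$, the two sides are equal. If $u\notin O$, the left side is at most $1$ and the right side is at least $1$. Summing with weights, and using $w(\delta(S'\cap O))\geq w(\delta(S'))$, proves (1).

For $Y\subseteq I\setminus S$, the choice of $S$ gives
\[
w'(\delta(Y))-b(Y)=w(\delta(S'\cup Y))-w(\delta(S'))\geq0.
\]
As $w'$ and $b$ vanish at $S$, we get $w'(\delta(Y))\geq b(Y)$ for all $Y\subseteq I$. By the max-flow min-cut theorem, every $v\in I$ can simultaneously send $b(v)$ units of flow to $U$ within the capacities $w'$. Such a flow is the required $\varphi$.
\end{proof}

We set $b$ and $\out$ to $0$ outside $F$. For every real function $p$ on $V(F-\alpha)$ we have
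\begin{equation}\label{eq:parts}
\sum_{uv}\varphi(u,v)\bigl(p(u)-p(v)\bigr)=\sum_v\out(v)\,p(v).
\end{equation}

\subsection{Tiles and tilings}

A \emph{tile} on a clique $C$ is a pair $(C,\lambda)$, where $\lambda\colon C\to L$ agrees with $\chi$ on $C\cap X$. There are polynomially many tiles. If $C$ is free and $f=f_{C,\lambda}$, the \emph{price} of the tile is
\[
\sum_{uv\in E(J_C-\alpha)}\Bigl(w'(uv)[f(u)\neq f(v)]-\varphi(u,v)\bigl([f(u)=o]-[f(v)=o]\bigr)\Bigr).
\]
This is nonnegative by Lemma~\ref{lem:flow}(2). If $C$ is anchored, the price is $\kappa(C,\lambda)$, to which we add $(\out(x)-b(x))[\lambda(x)=o]$ when $C=\{x\}$. The price of a multiset of tiles is the sum of their prices plus the constant $\sum_v b(v)$.

\paragraph{The graph $\Gamma$.}
Subdivide each edge of $G_0$ by a new vertex. In the face bounded by each free triangle, add a vertex adjacent to the three corners. This face contains no vortex disk, because the triangle avoids $W$. We call the new vertices \emph{clique vertices} and name them after their cliques. Finally, in each disk $\Delta_i$ add a \emph{pole} $\rho_i$ adjacent to the boundary vertices of $G_i$. The resulting graph $\Gamma$ is drawn in the surface.

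Every edge of $\Gamma$ has exactly one end in $V(G_0)$, which we take as its head. An edge at a clique vertex $C$ is \emph{owned} by $C$, and an edge $\rho_iu$ is owned by $\{u\}$. A tile $\tau=(C,\lambda)$ defines a map $\xi_\tau\colon E(\Gamma)\to\mathbb Z^L$. Its value is $\ee_{\lambda(v)}$ on each edge that is owned by $C$ and has head $v$, and $0$ on all other edges.

A multiset $\mathcal T$ of tiles is a \emph{tiling} if it satisfies the following conditions.
\begin{description}
\item[T1] Each anchored clique carries exactly one tile.
\item[T2] The tiles on anchored cliques agree on common vertices.
\item[T3] There is a map $h\colon V(\Gamma)\to\mathbb Z^L$ that vanishes on the poles and satisfies $\sum_{\tau\in\mathcal T}\xi_\tau(e)=h(v)-h(u)$ for every edge $e$ with tail $u$ and head $v$.
\end{description}
A free clique may carry any number of tiles. The next lemma shows that this freedom does not lower the optimum.

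\begin{lemma}\label{lem:sound}
From a tiling $\mathcal T$ we can compute in polynomial time a labelling for the subproblem whose cost is at most the price of $\mathcal T$.
\end{lemma}

\begin{proof}
By T1 and T2, the anchored tiles define a labelling $\lambda$ of $U$. Let $\kappa$ be the sum of $\kappa(C,\lambda|_C)$ over the anchored cliques. Compute a map $h$ as in T3. For a boundary vertex $u$ of a vortex, the edge from its pole gives $h(u)=\ee_{\lambda(u)}$. Each $v\in U\setminus W$ is joined to such a vertex by an anchored edge of $G_0$, and the unique tile on this edge gives $h(v)=\ee_{\lambda(v)}$.

Let $C$ be free, and let $f_1,\dots,f_j$ be the labellings of $J_C$ that belong to its tiles, where $j\geq0$. By T3,
\begin{equation}\label{eq:diff}
h(v)-h(u)=\sum_{i=1}^{j}\bigl(\ee_{f_i(v)}-\ee_{f_i(u)}\bigr)
\end{equation}
for all $u,v\in C$. Fixing $u\in C$, we use \eqref{eq:diff} to define $h$ on the other vertices of $J_C-\alpha$. These vertices belong to no other $J_{C'}$. Now $h$ is defined on $F-\alpha$, and \eqref{eq:diff} holds for all $u,v\in V(J_C-\alpha)$.

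Let $p(v)$ be the $o$-coordinate of $h(v)$. For an edge $uv$ of $J_C-\alpha$, let $\mu(uv)$ be the number of indices $i$ with $f_i(u)\neq f_i(v)$. By \eqref{eq:diff} and \eqref{eq:parts}, the free tiles have total price $\sum_{uv}w'(uv)\mu(uv)-\sum_v\out(v)p(v)$. Since $\out=b$ on $I$, the price of $\mathcal T$ is
\begin{equation}\label{eq:price}
\kappa+\sum_{uv}w'(uv)\mu(uv)+\sum_v b(v)\bigl(1-p(v)\bigr).
\end{equation}

Define $f$ on $F-\alpha$ by $f(v)=a$ if $h(v)=\ee_a$, and by $f(v)=o$ if $h(v)$ is not of this form. Put $f(\alpha)=o$. Then $f$ agrees with $\lambda$ on $U\cap V(F)$, and $p(v)\geq1$ implies $f(v)=o$. Let $q=(p-1)^+$. We claim that every edge of $F-\alpha$ satisfies
\[
\mu(uv)\geq[f(u)\neq f(v)]+|q(u)-q(v)|.
\]
By \eqref{eq:diff}, $\mu(uv)\geq|p(u)-p(v)|$. If $p(u),p(v)\geq1$, then $f(u)=f(v)$, and the claim follows. If $p(u)\geq1>p(v)$, then $\mu(uv)\geq p(u)=1+q(u)$ and $q(v)=0$. If $p(u),p(v)\leq0$, then $q(u)=q(v)=0$, and $f(u)\neq f(v)$ implies $h(u)\neq h(v)$ and hence $\mu(uv)\geq1$. This proves the claim.

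The function $q$ vanishes on $U\cap V(F)$. So \eqref{eq:parts} and Lemma~\ref{lem:flow}(2) give
\[
\sum_{uv}w'(uv)|q(u)-q(v)|\geq\sum_v b(v)q(v).
\]
Also $1-p(v)+q(v)=(1-p(v))^+\geq[f(v)\neq o]$. Therefore \eqref{eq:price} is at least
\[
\kappa+\sum_{uv}w'(uv)[f(u)\neq f(v)]+\sum_v b(v)[f(v)\neq o]=\kappa+\cost_F(f^S).
\]
This is the cost of the labelling that equals $f^S$ on $F$ and $f_{C,\lambda|_C}$ on $J_C$ for each anchored $C$.
\end{proof}

\subsection{Tilings as solutions of linear equations}

We now express T1--T3 as linear equations in the multiplicities of the tiles. The equations are chosen so that their terms cancel locally.

\paragraph{Equations for T1.}
We define \emph{links} between anchored cliques.
\begin{description}
\item[L1] Order $V(K-A)$ so that each vertex has boundedly many later neighbours. Link each anchored clique of size at least two to the singleton of its first vertex.
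\item[L2] List the vertices of each vortex by the first bag in which they occur, breaking ties arbitrarily. Link the singletons of consecutive vertices.
\item[L3] For each boundary vertex $u$ of a vortex, list the edges of $G_0$ at $u$ in their order around $u$, starting and ending at the vortex disk. Link consecutive edges, and link $\{u\}$ to the first edge, if there is one.
\item[L4] For each $v\in U\setminus W$, link $\{v\}$ to one edge between $v$ and $W$.
\end{description}
Each anchored clique lies in boundedly many links, and a chain of links joins it to the singletons of some vortex. So T1 is equivalent to the following equations. For each link, its two cliques carry equally many tiles. For one chosen vertex $x$ of each vortex, $\{x\}$ carries one tile.

\paragraph{Equations for T2.}
For $x\in U$, let $d_x$ be the number of anchored cliques of size at least two that contain $x$. For each label $a$ we have an equation $(x,a)$. It says that the number of tiles on these cliques that give $x$ the label $a$ is $d_x$ times the number of tiles on $\{x\}$ that do so. Given T1, these equations are equivalent to T2.

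\paragraph{Equations for T3.}
Condition T3 holds exactly when the signed sum of $\sum_\tau\xi_\tau$ vanishes along every closed walk of $\Gamma$ and along every path between two poles. It suffices to test a set of walks whose signed incidence vectors span those of all such walks over $\mathbb Q$.

We first take all \emph{facial walks}, that is, the closed walks traced by the boundary components of a thin neighbourhood of $\Gamma$. They traverse each edge twice in total. By Euler's formula, applied to each component of $\Gamma$, they span a subspace of codimension at most $g$ in the cycle space. Hence Gaussian elimination finds at most $g+m$ \emph{extra walks}, each a cycle or a path between poles, that complete them to a spanning set. For each facial or extra walk $Y$ and each label $a$ we have an equation $(Y,a)$. It says that the $a$-coordinate of the signed sum along $Y$ is zero.

\medskip
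We identify each tile with its column in this system of equations. The tilings are then the multisets of tiles that sum to the right-hand side. Let $N$ be the number of cliques.

\subsection{Finding a sparse tiling}

\begin{lemma}\label{lem:sparse}
For some bounded $s$, there is an $(s,6N)$-sparse tiling with at most $N$ tiles whose price is at most the optimum of the subproblem, for the fixed labels on $A$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Choosing the tiling.}
Let $f$ be an optimal labelling that uses the label $o$ as often as possible. A \emph{region} is a component of the subgraph of $G_0$ induced by the vertices of one label. It is \emph{proper} if this label is not $o$.

We claim that every proper region meets $U$. Suppose that a region $Q$ with label $a\neq o$ avoids $U$. Every clique $C$ that meets $Q$ is free, so it is a clique of $G_0$, and all its vertices of label $a$ lie in $Q$. Let $Q'$ be the set of all vertices of label $a$ in the graphs $J_C$ for these cliques. Then $Q'\subseteq I$. Every edge leaving $Q'$ lies in one of these graphs, and is therefore cut. By Lemma~\ref{lem:free}, giving the label $o$ to $Q'$ does not increase the cost. This contradicts the choice of $f$.

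Replace $f$ on each $J_C$ by $f_{C,f|_C}$. This preserves optimality and does not change the regions. The tiles $(C,f|_C)$, one for each clique, form a tiling, with $h(v)=\ee_{f(v)}$ on $V(G_0)$ and $h=0$ on the rest of $\Gamma$. By \eqref{eq:price} and Lemma~\ref{lem:flow}(1), its price is at most the cost of $f$.

Let $\mathcal T$ be obtained by omitting the tiles on those free cliques on which $f$ is constant. This does not increase the price. Condition T3 still holds: at an omitted clique vertex $C$ whose vertices have label $a$, put $h(C)=\ee_a$. It remains to show that $\mathcal T$ is sparse.

\medskip\noindent\textbf{Step 2: A graph of bounded treewidth.}
The \emph{hubs} are the links, the vertices of $U$, the facial walks, and the proper regions. The tile of $\mathcal T$ on a clique $C$ is \emph{incident} with
\begin{itemize}
\item the links at $C$ and the vertices of $C$, if $C$ is anchored,
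\item the facial walks that traverse an edge owned by $C$, and
\item the proper regions that contain the head of an edge owned by $C$.
\end{itemize}
We discard the hubs that are incident with no tile. The \emph{site} of a tile on $\{x\}$ is $x$. The site of any other tile is its clique vertex, if it has one. A tile without a site is anchored, and is incident only with its vertices and with one link of type L1.

We construct a graph $\Theta_0$ in the surface from $\Gamma$. First, join the two subdivision vertices of any two edges linked in L3, and join consecutive boundary vertices of each vortex. Each new edge is drawn close to a corner of a face, which it cuts off. These corners lie at poles, or at boundary vertices between two edges of $G_0$. No two of them are consecutive on a facial walk, so the new edges do not cross.

Second, for each facial walk that is a hub, add a vertex in its face and join it to the sites of its incident tiles. This can be done without crossings, because each such site occurs on the walk at a corner that was not cut off.

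Third, for each proper region $Q$, contract each component of $Q-U$, together with the subdivision vertices of its edges, to a single vertex. No site is contracted, since the tiles on these edges were omitted.

Now measure distances from the set of poles. The vertices of $U\cap V(G_0)$ are at distance at most $3$. Since every proper region meets $U$, the contracted vertices are at distance at most $5$. Every clique that carries a tile has a vertex in $U$ or in a proper region. So all sites in the surface are at distance at most $6$, and the vertices added for facial walks are at distance at most $7$. Delete all vertices at distance more than $7$, and call the result $\Theta_0$. Each of its components has bounded diameter, so $\Theta_0$ has bounded treewidth by Proposition~\ref{prop:diam}.

Add to each vortex an edge for each link of type L2. To cover these edges, put each vertex into all bags from its own first bag to the first bag of its successor. This increases the depth by at most one. Let $\Theta$ be the union of $\Theta_0$ and the enlarged vortices. By Proposition~\ref{prop:vortex}, $\Theta$ has bounded treewidth.

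\medskip\noindent\textbf{Step 3: Decomposing the hubs.}
We assign a connected vertex set of $\Theta$ to each hub.
\begin{itemize}
\item A vertex $x\in U$ receives $x$ and the subdivision vertices of the anchored edges of $G_0$ at $x$. Each link of type L1 to $\{x\}$ receives the same set.
\item Any other link receives the sites of its two tiles, which are adjacent in $\Theta$.
\item A facial walk receives its new vertex and the sites of its incident tiles.
\item A proper region receives the images of its vertices and of all clique vertices adjacent to it in $\Gamma$.
\end{itemize}
Each vertex of $\Theta$ lies in boundedly many of these sets. Take a tree-decomposition of $\Theta$ of bounded width, and replace each bag by the set of hubs whose sets meet it. The new bags have size at most some bounded $\omega$, and the bags that contain a given hub form a subtree.

All hubs incident with a tile lie in a common bag. If the tile has a site, this holds because all their sets contain the site. Otherwise, the sets of any two vertices of its clique intersect or are joined by an edge of a vortex. So their subtrees pairwise intersect, and have a common node by the Helly property. The one incident link has the same set as one of these vertices.

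Attach each tile as a leaf to a bag that contains its hubs. Root the tree, make it binary by duplicating bags, and remove the branches without tiles. Let $\mathcal T'$ be the set of tiles below any node. Call a hub \emph{shared} if it is incident with a tile in $\mathcal T'$ and with a tile outside $\mathcal T'$. Every shared hub lies in one and the same bag, so there are at most $\omega$ of them.

\medskip\noindent\textbf{Step 4: The partial sums.}
Consider the sum of the columns of the tiles in $\mathcal T'$. Each entry has absolute value at most $6N$. Apart from the $m$ equations for the chosen vortex vertices, all equations have right-hand side zero. The entry of a link is nonzero only if the link is shared. The entry $(x,a)$ is nonzero only if $a=f(x)$ and $x$ is shared.

It remains to consider the entries $(Y,a)$. For a region $Q$ with label $a$ and a tile $\tau\in\mathcal T$, let $\xi_\tau^Q$ be the $a$-coordinate of $\xi_\tau$ on the edges with head in $Q$, and $0$ elsewhere. Let $h_Q$ be the indicator function of $V(Q)$ and the omitted clique vertices contained in $Q$. On every edge of $\Gamma$, the value of $\sum_{\tau\in\mathcal T}\xi_\tau^Q$ is the difference of $h_Q$ between the head and the tail. As $h_Q$ vanishes on the poles, the signed sum of $\sum_{\tau\in\mathcal T}\xi_\tau^Q$ along $Y$ is zero.

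The entry $(Y,a)$ is the sum, over the regions $Q$ with label $a$, of the signed sums of $\sum_{\tau\in\mathcal T'}\xi_\tau^Q$ along $Y$. If it is nonzero, then for some such $Q$ there are tiles both inside and outside $\mathcal T'$ whose maps $\xi_\tau^Q$ contribute along $Y$. Hence $Y$ is an extra walk or a shared facial walk, and $a$ is $o$ or the label of a shared region. There are at most $(\omega+g+m)(\omega+1)$ such pairs.

So we can take $s=m+2\omega+(\omega+g+m)(\omega+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For each labelling of $A$, construct the tiles and the equations. By Lemmas~\ref{lem:dp} and~\ref{lem:sparse}, we find in polynomial time a tiling whose price is at most the optimum for this labelling of $A$. Lemma~\ref{lem:sound} turns it into an optimal labelling. Return the best result over the polynomially many labellings of $A$.
\end{proof}

\section{A dichotomy for red-minor-closed classes}\label{sec:global}

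\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We first make the instance reduced. Suppose that a nonempty connected set $Y$ of non-red vertices has at most two neighbours. Such a set can be found by trying all vertex sets of size at most two. If $Y$ has at most one neighbour, it can be labelled at no cost, and we delete it.

If $Y$ has two neighbours $u,v$, let $\nu$ be the weight of a minimum $u$-$v$-cut in the graph formed by the edges incident with $Y$. The least cost of these edges is $0$ when $u$ and $v$ have the same label, and $\nu$ otherwise. So we replace $Y$ by a Potts edge $uv$ of weight $\nu$, adding its cost to that of the edge $uv$ if there already is one.

Each step passes to a smaller red minor, and an optimal labelling of the new instance extends to one of the old instance. We end with a reduced instance. If $|R|\leq2$, then all its vertices are red, and we try all labellings. Otherwise we are in the setting of Section~\ref{sec:local}. There are polynomially many subproblems, and we solve them from the leaves upwards by Theorem~\ref{thm:local}. Any subproblem at the root gives an optimal labelling of $G$.
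\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, take $L=R$, and use large vertex costs to force each terminal to receive its own label. Theorem~\ref{thm:algo} then applies.

For the second part, note that both sequences of obstructions are increasing under red minors. So $\mathcal C$ contains every $\Rk_k$ or every $\Dk_k$. In the first case it contains all annotated planar graphs, on which \textsc{Multiway Cut} is \textsf{NP}-hard \cite{DJPSY}.

In the second case, recall that every planar graph is a minor of a grid, and that a prescribed vertex can be drawn on the outer face and represented at a corner. Hence $\mathcal C$ contains every annotated graph $(G,\{t_1,t_2,t_3\})$ for which $G-t_1-t_2$ is planar. Theorem~\ref{thm:hard} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
All three problems are special cases of \textsc{Potts Labelling}. For \textsc{Multicut} and \textsc{Correlation Clustering} we use $|V(G)|$ labels, and a demand edge has a large cost when its ends have the same label. This gives the algorithms.

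\textsc{Uniform Metric Labelling} contains \textsc{Multiway Cut}, so it inherits the hardness. For the other two problems, suppose first that $\mathcal C$ contains every $\Dk_k$. Take an instance from Theorem~\ref{thm:hard} and add a triangle on the terminals, made of demands or of edges of very negative weight. The graph stays in $\mathcal C$, and the optimal solutions are the optimal multiway cuts.

Suppose now that $\mathcal C$ contains all annotated planar graphs. \textsc{Correlation Clustering} is \textsf{NP}-hard on planar graphs \cite{VPJ}. It reduces to \textsc{Multicut} by subdividing each edge of weight $w<0$ into a supply edge of weight $|w|$ and a demand \cite{DEFI}, and this preserves planarity.
\end{proof}

\end{document}
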